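\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\real}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pd}{\partial}

\title{Local proper scoring rules of order two:\\ a short proof of the characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scoring rule for density forecasts is proper if the true density minimizes the expected score. It is local of order two if it uses only the density and its first two derivatives at the observation. Ehm and Gneiting characterized the rules on the real line that have both properties. We give a short proof of their theorem that uses only calculus. Perturbing a density in two directions and comparing mixed partial derivatives yields an identity for the score, which is solved by integrating twice. The argument needs two derivatives of the scoring function instead of four. As a supplement, we show that their pointwise sufficient condition for propriety is also necessary.
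\end{abstract}

\section{Introduction}

A forecaster who issues a probability density $q$ for a real quantity is judged by a loss $S(x,q)$ once the value $x$ is known. Write $S(p,q)$ for the mean of this loss when $x$ has density $p$. The scoring rule $S$ is proper if $S(p,p)\le S(p,q)$ for all $p$ and $q$, so that nothing is gained by misreporting one's beliefs. Gneiting and Raftery (2007) and Waghmare and Ziegel (2025) review the use of such rules in forecasting and estimation.

Two well-known proper rules inspect the forecast only at the observation. They are the logarithmic score $-\ln q(x)$ [Good (1952), Bernardo (1979)] and the score of Hyv\"arinen (2005),
\[
S(x,q)=\bigl((\ln q)'(x)\bigr)^2+2(\ln q)''(x).
\]
Parry, Dawid and Lauritzen (2012) studied rules that involve any finite number of derivatives. By an algebra of differential operators, they found the smooth rules for which $q=p$ is a stationary point of $S(p,q)$. For order two, Ehm and Gneiting (2012) gave a complete characterization of propriety relative to an explicit class of densities. Its difficult half says that every proper score of order two comes from a kernel that involves only one derivative of the density.

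Both papers start from the Euler equation of the minimization problem, which here has order four. We start from the simpler identity
\begin{equation}\label{eq:intro}
p\,\pd_1s=\frac{d}{dx}\,[\,p\,\pd_2s\,],
\end{equation}
where $\pd_js$ is the derivative of the score with respect to $(\ln p)^{(j)}$. Ehm and Gneiting obtain \eqref{eq:intro} in the last step of their proof, after the kernel has been constructed. We observe that it follows directly from propriety, and that the kernel can then be read off.

Section~\ref{sec:rules} fixes the setting. Section~\ref{sec:char} states the theorem and relates our argument to earlier work, and Section~\ref{sec:proof} contains the whole proof. A supplement and an example follow in Section~\ref{sec:supp}, and Section~\ref{sec:disc} mentions what is left open.

\section{Local proper scoring rules}\label{sec:rules}

We use the classes of densities and functions of Ehm and Gneiting (2012). Integrals without limits are taken over $\real$ with respect to $x$.

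\begin{definition}
The class $\cP$ consists of the probability densities $p$ on $\real$ such that
\begin{itemize}
\item[(P1)] $p>0$ everywhere;
\item[(P2)] $p\in C^4$;
\item[(P3)] $|x|^mp^{(j)}(x)\to0$ as $|x|\to\infty$, for all $m>0$ and $0\le j\le4$;
\item[(P4)] $|x|^{-a}p^{(j)}(x)/p(x)\to0$ as $|x|\to\infty$, for some $a=a(p)>0$ and $1\le j\le4$.
\end{itemize}
\end{definition}

By (P4), the functions $(\ln p)'$ and $(\ln p)''$, and hence also $\ln p$, grow at most polynomially. If $r$ is a mixture of $p$ and $q$, then $r^{(j)}/r$ is at each point a weighted mean of $p^{(j)}/p$ and $q^{(j)}/q$. It follows that $\cP$ is convex. Finally, $\cP$ contains the standard normal density $\varphi$, and it contains every positive $C^4$ density that is proportional to a member of $\cP$ outside a compact set.

For a function $F(x,y_0,\dots,y_k)$ we write $\pd_x=\pd/\pd x$, $\pd_j=\pd/\pd y_j$ and
\[
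F_p(x)=F\bigl(x,\ln p(x),\dots,(\ln p)^{(k)}(x)\bigr).
\]
A prime denotes the derivative of a function of one variable.

\begin{definition}
A function $s:\real^4\to\real$ represents the \emph{local score of order 2} given by $S(x,q)=s_q(x)$, with expected score $S(p,q)=\int s_q\,p$. The score is \emph{proper} relative to $\cP$ if $S(p,p)\le S(p,q)$ for all $p,q\in\cP$, and \emph{strictly proper} if the inequality is strict whenever $p\ne q$.
\end{definition}

Every $s$ considered below is continuous and polynomially bounded, so all expected scores are finite.

\section{Characterization of the proper scores of order 2}\label{sec:char}

\subsection{Main results}

\begin{definition}
A function $K:\real^{2+k}\to\real$ belongs to $\cR_k$ if it is of class $C^{2k}$, and if $K$ and its partial derivatives up to order $2k$ are bounded in absolute value by a polynomial. Such a \emph{kernel} defines the functional $\Phi_K(p)=\int K_p\,p$ on $\cP$.
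\end{definition}

The characterization concerns kernels of the form
\begin{equation}\label{eq:K}
K(x,y_0,y_1)=cy_0+K_0(x,y_1),\qquad c\in\real,
\end{equation}
and the associated functions
\begin{equation}\label{eq:s}
s(x,y_0,y_1,y_2)=cy_0+\bigl(1-y_1\pd_1-\pd_x\pd_1-y_2\pd_1^2\bigr)K_0(x,y_1).
\end{equation}

\begin{theorem}[Ehm and Gneiting (2012), Theorem 3.2]\label{th:main}
\leavevmode
\begin{itemize}
\item[(a)] If $K\in\cR_1$ has the form \eqref{eq:K} and $\Phi_K$ is concave, then \eqref{eq:s} is a local score of order 2 that is proper relative to $\cP$.
\item[(b)] Every $s\in\cR_2$ that is proper relative to $\cP$ is given by \eqref{eq:s} for some $K\in\cR_1$ of the form \eqref{eq:K} with $\Phi_K$ concave.
\item[(c)] Both parts also hold for strict concavity and strict propriety.
\end{itemize}
\end{theorem}

The next result makes the concavity condition explicit. It plays no part in the proof of the theorem.

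\begin{proposition}\label{prop:concave}
Let $K\in\cR_1$ have the form \eqref{eq:K}. Then $\Phi_K$ is concave on $\cP$ if and only if $c\le0$ and $K_0(x,\cdot)$ is concave for every $x$.
\end{proposition}

Sufficiency is due to Ehm and Gneiting (2012, Proposition 3.3); see also Parry, Dawid and Lauritzen (2012, Theorem 9.1). Necessity answers the questions raised in Remark 3.10 of the former paper.

\subsection{Remarks}

\begin{remark}[Sources of the ideas]
Lemma~\ref{le:concave} below is the tangent calculation of Ehm and Gneiting (2012), restricted to kernels of the form \eqref{eq:K}. The link between propriety and concavity is classical [Hendrickson and Buehler (1971), Gneiting and Raftery (2007)], and the partial integration that we use appears in Ehm (2011, Theorem 2.2).

The symmetry behind Lemma~\ref{le:sym} is known in other settings. For proper scores on finite sample spaces it is Corollary 2.5 of Dawid, Lauritzen and Parry (2012). For point forecasts, Fissler and Ziegel (2016) exploit the symmetry of the Hessian of the expected score. In the inverse problem of the calculus of variations, identities like \eqref{eq:intro} are called Helmholtz conditions, and recovering a Lagrangian from them by integration is standard; see Anderson (1988). The two-point argument for the constancy of $c$ in Section~\ref{sec:kernel} is that of Parry, Dawid and Lauritzen (2012, Section 4).

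Our contribution is the direct passage from propriety to \eqref{eq:intro}, and the short proof that results. None of the cited results is assumed.
\end{remark}

\begin{remark}[Comparison with the original proof]
For part (b), Ehm and Gneiting compute gradients of functionals with second-order kernels, derive the fourth-order Euler equation, and show that proper scores are fixed points of their tangent construction. They then change the kernel by a total derivative, remove its dependence on $y_2$ by the uniqueness theorem for ordinary differential equations, and obtain linearity in $y_0$ from commutation relations. Here Lemma~\ref{le:sym} and formula \eqref{eq:K0} replace these steps. The perturbations in that lemma have compact support, so tail estimates are needed only for the first-order kernels of Lemma~\ref{le:concave}.
\end{remark}

\begin{remark}[Smoothness]\label{re:smooth}
Our proof of part (b), and of its strict version, uses only that $s\in C^2$ and that $s$ and its derivatives up to order two are polynomially bounded. The class $\cR_2$ requires four derivatives.
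\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We first show that, for scores of the form \eqref{eq:s}, propriety is equivalent to concavity. We then show that every proper score has this form. Propriety is always relative to $\cP$.

\subsection{Propriety and concavity}

\begin{lemma}\label{le:concave}
Let $K\in\cR_1$ have the form \eqref{eq:K}, and define $s$ by \eqref{eq:s}. Then $s$ is (strictly) proper if and only if $\Phi_K$ is (strictly) concave.
\end{lemma}

\begin{proof}
Fix distinct $p,q\in\cP$ and put $G=\pd_1K_0$. Formula \eqref{eq:s} says that $s_q=K_q-G_q\,q'/q-(G_q)'$. For any linear combination $f$ of $p$ and $q$, partial integration gives
\begin{equation}\label{eq:parts}
\int s_q\,f=\int\Bigl[K_q\,f+G_q\Bigl(f'-f\,\frac{q'}{q}\Bigr)\Bigr].
\end{equation}
The boundary terms vanish by (P3), since $G_q$ grows at most polynomially. The choice $f=q$ shows that $S(q,q)=\Phi_K(q)$ for every $q\in\cP$.

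Let $h=p-q$, $q_t=q+th$ and $H(t)=\Phi_K(q_t)$ for $0\le t\le1$. By the chain rule,
\begin{equation}\label{eq:dt}
\frac{\pd}{\pd t}\,[K_{q_t}\,q_t]=(K_{q_t}+c)\,h+G_{q_t}\Bigl(h'-h\,\frac{q_t'}{q_t}\Bigr).
\end{equation}
Now $\ln q_t$ lies between $\ln p$ and $\ln q$, and $q_t'/q_t$ lies between $p'/p$ and $q'/q$. So \eqref{eq:dt} is bounded, uniformly in $t$, by a polynomial in $x$ times $|h|+|h'|$, and we may differentiate $H$ under the integral sign. Since $\int h=0$, comparison with \eqref{eq:parts} gives $H'(0)=\int s_q\,h=S(p,q)-H(0)$. Thus
\[
S(p,q)-S(p,p)=H(0)+H'(0)-H(1).
\]
The right-hand side is nonnegative if $H$ is concave, and positive if $H$ is strictly concave.

Conversely, if $s$ is proper and $0<t<1$, then
\[
\Phi_K(q_t)=(1-t)S(q,q_t)+tS(p,q_t)\ge(1-t)\Phi_K(q)+t\Phi_K(p),
\]
with strict inequality if $s$ is strictly proper.
\end{proof}

\subsection{A symmetry relation}

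Given $p\in\cP$, call a function $u$ \emph{admissible} if it is $C^4$, has compact support and satisfies $\int up=0$.

\begin{lemma}\label{le:sym}
Let $s\in\cR_2$ be proper and let $p\in\cP$. Then
\begin{equation}\label{eq:key}
p\,(\pd_1s)_p=\bigl[\,p\,(\pd_2s)_p\bigr]',
\end{equation}
and $(\pd_0s)_p$ is constant on $\real$.
\end{lemma}

\begin{proof}
Put $a_j=p\,(\pd_js)_p$, which is a $C^1$ function, and
\[
Lu=a_0u+a_1u'+a_2u''.
\]
Let $u_1,u_2$ be admissible and let $u_0=1$. For $\theta\in\real^2$ near zero, the density $q_\theta=p\,(1+\theta_1u_1+\theta_2u_2)$ belongs to $\cP$. Define
\[
f_i(\theta)=\int s_{q_\theta}\,u_i\,p\qquad(i=0,1,2).
\]
The integrands depend on $\theta$ only for $x$ in a compact set, so the $f_i$ are $C^2$. Write $D_j=\pd/\pd\theta_j$ for $j=1,2$. At $\theta=0$ we have $D_j\ln q_\theta=u_j$, and therefore $D_jf_i(0)=\int u_i\,Lu_j$.

By propriety, the function
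\[
\eta\mapsto S(q_\theta,q_\eta)=f_0(\eta)+\theta_1f_1(\eta)+\theta_2f_2(\eta)
\]
has a minimum at $\eta=\theta$. Hence, for all small $\theta$,
\[
D_jf_0(\theta)+\theta_1D_jf_1(\theta)+\theta_2D_jf_2(\theta)=0.
\]
Setting $\theta=0$ gives $D_jf_0(0)=0$. Differentiating at $\theta=0$ gives $D_jf_i(0)=-D_iD_jf_0(0)$ for $i,j\in\{1,2\}$, which is symmetric in $i$ and $j$. We have shown that
\begin{equation}\label{eq:sym}
\int Lu=0\quad\text{and}\quad\int u\,Lv=\int v\,Lu\qquad\text{for all admissible }u,v.
\end{equation}

Let $\psi\not\equiv0$ be smooth with compact support. Both $u=\psi''/p$ and $v=xu$ are admissible, because $\int\psi''=\int x\psi''=0$. Since $Lv=xLu+a_1u+2a_2u'$, the second identity in \eqref{eq:sym} becomes
\[
0=\int\bigl(a_1u^2+2a_2uu'\bigr)=\int(a_1-a_2')\,u^2.
\]
Here $u\not\equiv0$, and its support can be placed in any open interval. So the continuous function $a_1-a_2'$ vanishes, which is \eqref{eq:key}.

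It follows that $Lu=a_0u+(a_2u')'$. With $u=\psi'/p$, the first identity in \eqref{eq:sym} now reads $\int(\pd_0s)_p\,\psi'=0$. As $\psi$ is arbitrary, $(\pd_0s)_p$ is constant.
\end{proof}

\subsection{Construction of the kernel}\label{sec:kernel}

\begin{lemma}\label{le:kernel}
Every proper $s\in\cR_2$ is given by \eqref{eq:s} for some $K\in\cR_1$ of the form \eqref{eq:K}.
\end{lemma}

\begin{proof}
Within $\cP$, the values of $\ln p$ and its first three derivatives can be prescribed freely at two distinct points. Indeed, let $T$ be a polynomial with the prescribed data. Let $\chi:\real\to[0,1]$ be smooth and equal to 1 near both points, with compact support so small that $\int\chi e^T<1$. Then $p=\chi e^T+\lambda(1-\chi)\varphi$ belongs to $\cP$ for a suitable $\lambda>0$, and $\ln p=T$ near both points.

By Lemma~\ref{le:sym}, therefore, $\pd_0s$ takes the same value at any two points of $\real^4$ with different $x$-coordinates. Hence it is a constant $c$. Likewise \eqref{eq:key}, divided by $p$, becomes an identity in free variables:
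\begin{equation}\label{eq:free}
\pd_1s=(y_1+\pd_x+y_2\pd_1+y_3\pd_2)\,\pd_2s\qquad\text{for all }(x,y_0,\dots,y_3)\in\real^5.
\end{equation}
The variable $y_3$ occurs only once, so its coefficient $\pd_2^2s$ is zero. Thus
\[
s=cy_0+A(x,y_1)+y_2B(x,y_1),
\]
where $A=s(x,0,y_1,0)$ and $B=s(x,0,y_1,1)-A$, and \eqref{eq:free} reduces to $\pd_1A=y_1B+\pd_xB$. Define
\begin{equation}\label{eq:K0}
K_0(x,y_1)=A(x,0)-\int_0^{y_1}(y_1-t)\,B(x,t)\,dt.
\end{equation}
The functions $A$ and $B$ and their derivatives up to order two are continuous and polynomially bounded, so $K=cy_0+K_0$ belongs to $\cR_1$. Moreover, $-\pd_1^2K_0=B$ and
\[
(1-y_1\pd_1-\pd_x\pd_1)K_0=A(x,0)+\int_0^{y_1}\bigl[tB(x,t)+\pd_xB(x,t)\bigr]\,dt=A(x,y_1).
\]
This is \eqref{eq:s}.
\end{proof}

\subsection{Completion of the proof}

Part (a) is contained in Lemma~\ref{le:concave}. In part (b), Lemma~\ref{le:kernel} supplies the kernel, and Lemma~\ref{le:concave} shows that $\Phi_K$ is concave. The strict version of Lemma~\ref{le:concave} gives part (c). \qed

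\section{Remaining proof and an example}\label{sec:supp}

\subsection{Proof of Proposition \ref{prop:concave}}

Suppose that $c\le0$ and that each $K_0(x,\cdot)$ is concave. By \eqref{eq:parts}, the tangent inequality for $K_0(x,\cdot)$ and Jensen's inequality,
\[
S(p,q)-S(p,p)=\int\Bigl[K_q-K_p+G_q\Bigl(\frac{p'}{p}-\frac{q'}{q}\Bigr)\Bigr]p\ \ge\ c\int p\ln\frac qp\ \ge\ 0.
\]
So $\Phi_K$ is concave by Lemma~\ref{le:concave}.

Conversely, let $\Phi_K$ be concave, let $p\in\cP$ and let $u$ be admissible. Apply \eqref{eq:dt} to $q_t=p+th$ with $h=up$, and differentiate once more. At $t=0$, the $t$-derivatives of $\ln q_t$ and $q_t'/q_t$ are $u$ and $u'$, and $h'-hp'/p=pu'$. The two terms containing $G_p$ cancel, leaving
\begin{equation}\label{eq:second}
0\ \ge\ \frac{d^2}{dt^2}\Phi_K(q_t)\Big|_{t=0}=\int\bigl[cu^2+(\pd_1^2K_0)_p\,(u')^2\bigr]\,p.
\end{equation}

Assume that $\pd_1^2K_0(x_0,y_1)>0$ at some point, and choose $p$ with $(\ln p)'(x_0)=y_1$. Near $x_0$ we have $p\,(\pd_1^2K_0)_p\ge\kappa>0$ and $|c|p\le M$ for some constants $\kappa$ and $M$. Take an admissible $u\not\equiv0$ supported in an interval of length $\delta$ about $x_0$. Then $\int u^2\le\delta^2\int(u')^2$ by the Cauchy--Schwarz inequality. For small $\delta$, the integral in \eqref{eq:second} is thus at least $(\kappa-M\delta^2)\int(u')^2>0$, a contradiction. Hence $\pd_1^2K_0\le0$.

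To find the sign of $c$, we use a density that has little mass where $u$ varies. Let $g$ be a smooth even density supported in $J=\{1\le|x|\le2\}$. Let $u$ be smooth and odd, with compact support and $u=1$ on $[1,2]$. For $0<\varepsilon<1$, the density $p=(1-\varepsilon)g+\varepsilon\varphi$ belongs to $\cP$ and is even, so $u$ is admissible. On $J$ we have $u^2=1$ and $u'=0$, and off $J$ we have $p=\varepsilon\varphi$. Thus \eqref{eq:second} reads
\[
0\ \ge\ (1-\varepsilon)c+\varepsilon\int\bigl[cu^2+\pd_1^2K_0(x,-x)\,(u')^2\bigr]\varphi.
\]
Letting $\varepsilon\to0$ gives $c\le0$. \qed

\subsection{An example}

By \eqref{eq:K0}, the coefficient of $y_2$ determines a proper score up to a multiple of $y_0$ and a function of $x$.

\begin{example}
Suppose that $s\in\cR_2$ is proper and that $B=2w(x)$ does not depend on $y_1$. Then $K_0=k(x)-w(x)y_1^2$ with $k(x)=A(x,0)$, and
\[
s=cy_0+k(x)+w(x)(y_1^2+2y_2)+2w'(x)y_1.
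\]
Proposition~\ref{prop:concave} gives $c\le0$ and $w\ge0$. For $c=0$ and $k=0$ these are the weighted Hyv\"arinen scores of generalized score matching; see Shetty, Mahajan and Seelamantula (2026) for a recent account. For $w=0$ we recover the fact that a proper score that is free of $y_2$ is also free of $y_1$ [Parry, Dawid and Lauritzen (2012); Ehm and Gneiting (2012), Proposition 5.1].
\end{example}

\section{Discussion}\label{sec:disc}

The form of a proper score of order two is determined by the two relations \eqref{eq:sym}. These use only that the expected score is stationary at the true density. That the stationary point is a minimum adds the sign conditions of Proposition~\ref{prop:concave}, and nothing else.

A gap in smoothness remains between the two directions of the theorem. The scores produced by part (a) may be merely continuous, while our proof of part (b) needs two derivatives (Remark~\ref{re:smooth}). We have not treated higher orders or several dimensions either. The derivation of \eqref{eq:sym} does not depend on the order or the dimension, but the explicit integration in Section~\ref{sec:kernel} does.

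\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Anderson, I. M. (1988). Aspects of the inverse problem to the calculus of variations. \emph{Arch. Math. (Brno)} \textbf{24} 181--202.
\item Bernardo, J. M. (1979). Expected information as expected utility. \emph{Ann. Statist.} \textbf{7} 686--690.
\item Dawid, A. P., Lauritzen, S. and Parry, M. (2012). Proper local scoring rules on discrete sample spaces. \emph{Ann. Statist.} \textbf{40} 593--608.
\item Ehm, W. (2011). Unbiased risk estimation and scoring rules. \emph{C. R. Math. Acad. Sci. Paris} \textbf{349} 699--702.
\item Ehm, W. and Gneiting, T. (2012). Local proper scoring rules of order two. \emph{Ann. Statist.} \textbf{40} 609--637.
\item Fissler, T. and Ziegel, J. F. (2016). Higher order elicitability and Osband's principle. \emph{Ann. Statist.} \textbf{44} 1680--1707.
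\item Gneiting, T. and Raftery, A. E. (2007). Strictly proper scoring rules, prediction, and estimation. \emph{J. Amer. Statist. Assoc.} \textbf{102} 359--378.
\item Good, I. J. (1952). Rational decisions. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{14} 107--114.
\item Hendrickson, A. D. and Buehler, R. J. (1971). Proper scores for probability forecasters. \emph{Ann. Math. Statist.} \textbf{42} 1916--1921.
\item Hyv\"arinen, A. (2005). Estimation of non-normalized statistical models by score matching. \emph{J. Mach. Learn. Res.} \textbf{6} 695--709.
\item Parry, M., Dawid, A. P. and Lauritzen, S. (2012). Proper local scoring rules. \emph{Ann. Statist.} \textbf{40} 561--592.
\item Shetty, N., Mahajan, S. and Seelamantula, C. S. (2026). Generalised score matching on convex domains. Preprint, arXiv:2609.11521.
\item Waghmare, K. and Ziegel, J. (2025). Proper scoring rules for estimation and forecast evaluation. Preprint, arXiv:2504.01781.
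\end{list}

\end{document}
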